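\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{note}{Note}

\def\reals{{\mathbb R}}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\normal{{\sf N}}
\def\identity{{\sf I}}
\def\one{{\mathbf 1}}
\def\fS{{\mathfrak S}}
\def\cH{{\mathcal H}}
\def\<{\langle}
\def\>{\rangle}
\def\ve{\varepsilon}
\def\bc{\bar c}
\def\op{{\rm op}}

\title{A short proof of state evolution\\ for approximate message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayati and Montanari proved that approximate message passing with a gaussian
sensing matrix is described, almost surely in the large system limit, by a
scalar recursion called state evolution. We give a short proof of their
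theorem, with the empirical Onsager coefficient, test functions of any order
$k\ge 2$, and weaker moment assumptions.

The proof writes the iterates in a Gram--Schmidt basis and passes to a
subsequential limit before starting the induction on time. The induction step
is then one application of Stein's lemma. No covariance matrix is computed or
inverted, and no auxiliary algorithm is needed. Moments of order above two are
controlled separately, by concentration and symmetry.
\end{abstract}

\section{Introduction and main results}

Suppose that a signal $x_0\in\reals^N$ is observed through
$y=Ax_0+w\in\reals^n$, where $A$ is a known matrix and $w$ is noise. The
\emph{approximate message passing} (AMP) algorithm of \cite{DMM09} estimates
$x_0$ by setting $x^0=0$, $z^0=y$ and iterating
\begin{equation}\label{eq:amp}
\begin{aligned}
x^{t+1}&=\eta_t(A^*z^t+x^t),\\
z^{t+1}&=y-Ax^{t+1}+\frac1\delta\,\big\<\eta_t'(A^*z^t+x^t)\big\>\,z^t .
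\end{aligned}
\end{equation}
Here $A^*$ is the transpose of $A$, $\delta$ is the limit of $n/N$, scalar
functions act entrywise, and $\<a\>$ is the average of the entries of $a$. The
last term in \eqref{eq:amp} is called the Onsager term.

Bayati and Montanari \cite{BM11} proved that, for gaussian $A$, the vector
$A^*z^t+x^t$ behaves like $x_0$ plus gaussian noise whose variance obeys a
scalar recursion. The purpose of this paper is to give a simpler proof. It uses
no earlier result on AMP, only the textbook facts listed in
Section~\ref{sec:facts}.

\subsection{Main result}

The functions $\eta_t:\reals\to\reals$ are Lipschitz, and $\eta_t'$ is any
bounded Borel function that equals the derivative of $\eta_t$ wherever the
latter exists. The noise $w$ consists of the first $n$ terms of an i.i.d.\
sequence with mean $0$ and variance $\sigma^2\ge0$, independent of the matrices.
Given a distribution $p_{X_0}$, \emph{state evolution} is the recursion
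\begin{equation}\label{eq:se}
\tau_0^2=\sigma^2+\frac1\delta\E\{X_0^2\},\qquad
\tau_{t+1}^2=\sigma^2+\frac1\delta\E\big\{[\eta_t(X_0+\tau_tZ)-X_0]^2\big\},
\end{equation}
where $X_0\sim p_{X_0}$. Throughout, $Z\sim\normal(0,1)$ is independent of
everything else. We say that $\psi$ has \emph{growth of order $k$} if
$|\psi(x)|\le C(1+\|x\|^k)$ for some constant $C$.

\begin{theorem}\label{thm:main}
Let $A=A(N)\in\reals^{n\times N}$ have i.i.d.\ $\normal(0,1/n)$ entries, with
$n/N\to\delta\in(0,\infty)$. Let $x_0=x_0(N)$ be signals whose empirical
distributions converge weakly to $p_{X_0}$, with
$\<|x_0|^k\>\to\E|X_0|^k<\infty$ for some $k\ge2$. In the single case where
$\sigma=0$ and $p_{X_0}$ is a point mass, assume also that each $\eta_t'$ is
continuous almost everywhere. Then, for every $t\ge0$ and every continuous
$\psi:\reals^2\to\reals$ with growth of order $k$, almost surely
\begin{equation}\label{eq:main}
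\lim_{N\to\infty}\frac1N\sum_{i=1}^N\psi(x_i^{t+1},x_{0,i})
=\E\big\{\psi\big(\eta_t(X_0+\tau_tZ),X_0\big)\big\}.
\end{equation}
\end{theorem}

This is Theorem~1 of \cite{BM11}. There the signal and the noise have $2k-2$
moments and $\psi$ is pseudo-Lipschitz of order $k$, which implies our
conditions on $x_0$, $w$ and $\psi$.

\begin{note}
The proviso on noiseless point masses does not appear in \cite{BM11}, where
almost everywhere continuity of the derivative is treated as a property of all
Lipschitz functions (see Section~3.2 and the proof of Lemma~6 there). That
property fails, for instance, for a primitive of the indicator of a Cantor set
of positive measure. We do without it in every other case.
Appendix~\ref{app:counter} shows that in the one remaining case
\eqref{eq:main} can be false without it.
\end{note}

\subsection{State evolution: the basic intuition}

The algorithm sees $A$ only through a few matrix--vector products.
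Orthonormalize the vectors being multiplied, in their order of appearance, to
get $e^0,e^1,\dots$. Each new direction $e^s$ uncovers one new gaussian vector
$g^s$, and the product of $A$ or $A^*$ with the current vector $v$ is exactly
\[
\sum_s\<v,e^s\>_n\,g^s+\sum_s\<v,g^s\>_n\,e^s,
\qquad\text{where }\ \<a,b\>_n\equiv a^*b/n .
\]
The first sum looks gaussian with variance $\<v,v\>_n$. For the second, suppose
that $v\approx f(\sum_sc_sg^s)$, where $\sum_sc_se^s$ is the previous vector.
Stein's lemma makes $\<v,g^s\>_n$ proportional to $c_s\,\E f'$. So the second
sum is a multiple of the previous vector, and the Onsager term removes it.

This computation is valid whatever the coefficients $c_s$ are, and its result
depends only on $\sum_sc_s^2$. There is therefore no need to identify the
$c_s$, or to prove that they converge. They are bounded, and limits along
subsequences are enough.

\subsection{Related literature}

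Uncovering a gaussian matrix along the iterates, and cancelling the Onsager
term by Stein's lemma, are ideas of Bolthausen \cite{Bol14} and of \cite{BM11}.
The proof in \cite{BM11} expresses the conditional mean of $A$ through inverse
Gram matrices. It carries seven properties through the induction, among them
higher moment bounds and lower bounds that keep those matrices invertible. Feng,
Venkataramanan, Rush and Samworth \cite{FVRS22} give a detailed version with $k$
moments in place of $2k-2$. They assume almost everywhere continuous derivatives
and, for $k>2$, non-degeneracy. Berthier, Montanari and Nguyen \cite{BMN20}
streamline the conditioning by means of an auxiliary algorithm, and treat
singular Gram matrices by a perturbation argument. They obtain convergence in
probability. Other approaches use moments \cite{BLM15}, leave-one-out arguments
\cite{BHX23} or the dynamical cavity method \cite{DGPZ26}.

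The closest works are those of Li and Wei \cite{LW22,LW24} and of Reeves
\cite{Ree25}. Our Lemma~\ref{lem:cond} is a version of the decomposition in
\cite[Theorem~1]{LW24} (see also \cite{Lu21} and \cite[Section~3.1]{Ree25}), and
we claim no novelty for it. Li and Wei go on to estimate the remainder
quantitatively, under conditions that they verify in particular models. Reeves
gives the simplest general derivation known to us. He couples the iteration to a
comparison process, built from a second random matrix and the Cholesky factor of
the state evolution covariance, and then applies concentration and stability
estimates. His bounds require that covariance to be positive definite. They
concern deterministic Onsager coefficients and are stated in the Euclidean norm.
These works give rates of convergence, which we do not.

Our simplification is to replace all estimates on the remainder by compactness.
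This removes the covariance recursion, the comparison process and the
perturbation argument, and leaves an induction on two scalar statements. We have
not found elsewhere this argument, the determinant proof of
Lemma~\ref{lem:lln}, the use of symmetry in Lemma~\ref{lem:tails}, or the example
in the appendix. Two further ingredients are known. Concentration through the
Lipschitz dependence of the iterates on $A$ is used in \cite{CL21,HS22}. A law
of large numbers for projected gaussian vectors, and smoothing by the newest
gaussian vector, are used by Yang \cite{Yan19} to treat irregular
non-linearities.

\section{Proof}

We first state a general result that treats multiplication by $A$ and by $A^*$
in the same way, and deduce Theorem~\ref{thm:main} from it. For $k=2$ and almost
everywhere continuous derivatives, the proof is complete at the end of Step~2 in
Section~\ref{sec:pf-weak}. Step~3 handles arbitrary Lipschitz functions, and
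Section~\ref{sec:pf-tails} handles $k>2$.

\subsection{Definitions and notations}

All vectors depend on $N$, and all limits are taken as $N\to\infty$. The norm
$\|\cdot\|$ is Euclidean and $\|\cdot\|_p$ is the $\ell_p$ norm, both
unnormalized. Constants $C$ do not depend on $N$ and may change from line to
line. We write $(a^1,\dots,a^m)\Rightarrow(X_1,\dots,X_m)$ if the empirical
distribution of the rows $(a_i^1,\dots,a_i^m)$ converges weakly to the law of
$(X_1,\dots,X_m)$. We say that $a$ is \emph{$p$-uniformly integrable}, or
$p$-UI, if
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\,\big\<|a|^p\,{\mathbb I}(|a|>R)\big\>=0 .
\]
Even times belong to the signal side and odd times to the measurement side:
\[
(d_t,\,\rho_t,\,A_t,\,\xi^t,\,\Xi_t)=
\begin{cases}
(N,\ 1/\delta,\ A,\ x_0,\ X_0)&\text{for $t$ even},\\
(n,\ 1,\ A^*,\ w,\ W)&\text{for $t$ odd}.
\end{cases}
\]
Here $W$ has the limiting empirical distribution of $w$. Thus $A_t$ maps
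$\reals^{d_t}$ to $\reals^{d_{t+1}}$, $A_{t+1}=A_t^*$ and $d_t/n\to\rho_t$.
Finally, $J_t$ is the set of non-negative integers among $t,t-2,t-4,\dots$.

\subsection{A general result}

Fix $T\ge1$ and Lipschitz functions $f_1,\dots,f_T:\reals^2\to\reals$. Let
$f_t'$ be a bounded Borel function that equals the derivative of $f_t$ in its
first argument wherever this exists. Given $v^0\in\reals^N$, put $u^1=Av^0$ and,
for $1\le t\le T$,
\begin{equation}\label{eq:general}
v^t=f_t(u^t,\xi^t),\qquad
\lambda_t=\rho_t\<f_t'(u^t,\xi^t)\>,\qquad
u^{t+1}=A_tv^t-\lambda_tv^{t-1}.
\end{equation}
(The proof is unchanged if the factor $\rho_t$ in $\lambda_t$ is replaced by
$d_t/n$. So $\delta$ may also be read as $n/N$ in \eqref{eq:amp}.) The
corresponding state evolution is
\begin{equation}\label{eq:gamma}
\gamma_1^2=\lim_{N\to\infty}\<v^0,v^0\>_n,\qquad
\gamma_{t+1}^2=\rho_t\,\E\{f_t(\gamma_tZ,\Xi_t)^2\},\qquad \gamma_t\ge0 .
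\end{equation}

\begin{theorem}\label{thm:general}
Let $A$ be as in Theorem~\ref{thm:main} and let $x_0,w,v^0$ be deterministic.
Assume that $x_0\Rightarrow X_0$ and $w\Rightarrow W$, that $x_0$ and $w$ are
$2$-UI, and that $\gamma_1$ exists and is finite. Assume also \emph{one} of the
following.
\begin{itemize}
\item[{\rm(H1)}] For each $1\le t\le T$ with $\gamma_t>0$, the function $f_t'$
is almost surely continuous at $(\gamma_tZ,\Xi_t)$.
\item[{\rm(H2)}] $\gamma_2>0$ and, for each $2\le t\le T$, the function
$f_t(\,\cdot\,,\Xi_t)$ is non-constant with positive probability.
\end{itemize}
Let $1\le t\le T+1$ and $k\ge2$. If $k>2$, assume that $\xi^t$ is $k$-UI and,
when $t$ is even, that $v^0$ is $k$-UI. Then, almost surely, for every
continuous $\psi$ with growth of order $k$,
\[
\lim_{N\to\infty}\<\psi(u^t,\xi^t)\>=\E\{\psi(\gamma_tZ,\Xi_t)\}.
\]
\end{theorem}

\begin{note}
The recursion \eqref{eq:general} is the one in Theorem~2 of \cite{BM11}, whose
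vectors $q^t,b^t,m^t,h^{t+1}$ are our $v^{2t},u^{2t+1},v^{2t+1},u^{2t+2}$. The
proof there assumes $\gamma_1>0$ and non-constant non-linearities, which
implies (H2). The moment conditions there imply ours.
\end{note}

\subsection{Proof of Theorem \ref{thm:main}}

Condition on the noise sequence. By the strong law of large numbers we may
assume that $w\Rightarrow W$ and $\<w^2\>\to\E W^2=\sigma^2$. Then $w$ is $2$-UI
and $x_0$ is $k$-UI, by fact (F1) below. Put
\begin{gather*}
v^{2s}=x_0-x^s,\qquad u^{2s+1}=z^s-w,\qquad v^{2s+1}=z^s,\qquad
u^{2s+2}=A^*z^s+x^s-x_0,\\
f_{2s+1}(u,w)=u+w,\qquad f_{2s+2}(u,x)=x-\eta_s(x+u),
\end{gather*}
with $f_{2s+2}'(u,x)=-\eta_s'(x+u)$. Then \eqref{eq:amp} becomes
\eqref{eq:general}, and $\gamma_{2s+2}=\tau_s$. Hence \eqref{eq:main} is the
conclusion of Theorem~\ref{thm:general} for $T=2t+1$, the vector $u^{T+1}$ and
the test function $(u,x)\mapsto\psi(\eta_t(x+u),x)$.

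If $\sigma=0$ and $p_{X_0}$ is a point mass, (H1) holds by assumption.
Otherwise we check (H2). The reduction above works equally well from a constant
initial vector $x^0=a\one$, and then
$\tau_0^2=\sigma^2+\E\{(X_0-a)^2\}/\delta$ is positive for every $a$. If
$\eta_s\equiv a$ is constant, then $x^{s+1}=a\one$ and $z^{s+1}=y-Ax^{s+1}$, so
both \eqref{eq:amp} and \eqref{eq:se} start afresh at time $s+1$. Starting after
the last such $s<t$, we may assume that $\eta_0,\dots,\eta_{t-1}$ are all
non-constant. Then (H2) holds. \qed

\subsection{Main technical lemmas}

\begin{lemma}\label{lem:weak}
Under the assumptions of Theorem~\ref{thm:general}, almost surely
$(u^t,\xi^t)\Rightarrow(\gamma_tZ,\Xi_t)$ and $\<(u^t)^2\>\to\gamma_t^2$ for all
$1\le t\le T+1$.
\end{lemma}

\begin{lemma}\label{lem:tails}
For $t$ and $k>2$ as in Theorem~\ref{thm:general}, almost surely $u^t$ is
$k$-UI.
\end{lemma}

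Theorem~\ref{thm:general} follows at once from these two lemmas and fact (F1).

\subsection{Useful probability facts}\label{sec:facts}

\begin{itemize}
\item[(F1)] \emph{Weak convergence} \cite[Sections 2, 3 and 5]{Bil99}. Finitely
many vectors of the same length with bounded mean squares converge jointly, in
the sense of $\Rightarrow$, along a subsequence. If $a\Rightarrow X$, then $a$
is $p$-UI if and only if $\<|a|^p\>\to\E|X|^p<\infty$. Let
$(a^1,\dots,a^m)\Rightarrow X$ and let $\psi$ be Borel and almost surely
continuous at $X$. Then $\<\psi(a^1,\dots,a^m)\>\to\E\psi(X)$ if $\psi$ is
bounded, or if $\psi$ has growth of order $p$ and each $a^j$ is $p$-UI. Being
$p$-UI is preserved by entrywise domination and by linear combinations with
bounded coefficients. It holds if $\<|a|^p\>\to0$, or if $\<|a|^q\>$ is bounded
for some $q>p$.

\item[(F2)] \emph{Stein's lemma.} For Lipschitz $f:\reals\to\reals$ and
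$m,c\in\reals$, integration by parts gives
$\E\{Zf(m+cZ)\}=c\,\E\{f'(m+cZ)\}$.

\item[(F3)] \emph{Hoeffding's inequality} \cite[Theorem~2.8]{BLM13}. A sum of at
most $d$ independent variables with values in $[-1,1]$ differs from its mean by
more than $\ve d$ with probability at most $2e^{-\ve^2d/2}$.

\item[(F4)] \emph{Gaussian concentration} \cite[Theorem~5.6]{BLM13}. An
$L$-Lipschitz function of a standard gaussian vector differs from its mean by
more than $x$ with probability at most $2e^{-x^2/(2L^2)}$. Also,
$\prob\{\|A\|_\op>2+\sqrt{N/n}\}\le e^{-n/2}$ \cite[Theorem~II.13]{DS01}.
\end{itemize}

\subsection{Conditional distributions}

Assume $n,N>T$. For $0\le t\le T$, choose $e^t\in\reals^{d_t}$ by the
Gram--Schmidt procedure, so that $\{e^s\}_{s\in J_t}$ is orthonormal for
$\<\cdot,\cdot\>_n$ and
\[
v^t=\sum_{s\in J_t}c_{t,s}\,e^s,\qquad c_{t,s}\equiv\<v^t,e^s\>_n .
\]
If $v^t$ already lies in the span of $\{e^s\}_{s\in J_{t-2}}$, construct $e^t$
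from the first coordinate vector outside that span. Let $\Pi_t$ be the projector
onto the orthogonal complement of $\{e^s\}_{s\in J_t}$, with $\Pi_{-1}$ and
$\Pi_{-2}$ equal to the identity. Define
\[
g^t=\Pi_{t-1}A_te^t\in\reals^{d_{t+1}},\qquad
\fS_t=\sigma(g^0,\dots,g^{t-1}).
\]

\begin{lemma}\label{lem:cond}
For $0\le t\le T$,
\begin{equation}\label{eq:decomp}
u^{t+1}=\sum_{s\in J_t}c_{t,s}\,g^s+r^{t+1},\qquad
r^{t+1}\equiv\sum_{s\in J_{t-1}}
\big[\<v^t,g^s\>_n-\lambda_tc_{t-1,s}\big]\,e^s .
\end{equation}
The vectors $u^t,v^t,e^t,r^{t+1}$ are $\fS_t$-measurable, and the conditional
law of $g^t$ given $\fS_t$ is $\normal(0,\Pi_{t-1})$.
\end{lemma}

\begin{proof}
Let $j\in J_t$ and $s\in J_{t-1}$. If $s<j$, then $\Pi_{s-1}e^j=e^j$, so
$\<A_te^j,e^s\>_n=\<e^j,A_se^s\>_n=\<e^j,g^s\>_n$. If $s>j$, then
$\Pi_{s-1}e^j=0$, so $\<e^j,g^s\>_n=0$. Therefore
\[
A_te^j=g^j+\sum_{s\in J_{j-1}}\<A_te^j,e^s\>_n\,e^s
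=g^j+\sum_{s\in J_{t-1}}\<e^j,g^s\>_n\,e^s .
\]
Multiplying by $c_{t,j}$, summing over $j$ and subtracting the Onsager term
gives \eqref{eq:decomp}. Measurability follows from \eqref{eq:decomp} by
induction.

Put $R_t=\Pi_{t-1}A_t\Pi_{t-2}$. We claim that, given $\fS_t$, this matrix is
distributed as $\Pi_{t-1}\tilde A\Pi_{t-2}$, with $\tilde A$ an independent copy
of $A_t$. This is trivial for $t=0$. If it holds for $t$, then given $\fS_t$ the
pair
\[
(g^t,R_{t+1}^*)=(R_te^t,\,R_t\Pi_t)
\quad\text{is distributed as}\quad
(\Pi_{t-1}\tilde Ae^t,\ \Pi_{t-1}\tilde A\Pi_t).
\]
The vector $\tilde Ae^t$ is standard gaussian, and it is independent of
$\tilde A\Pi_t$ because $\Pi_te^t=0$. This gives the law of $g^t$, and the claim
for $t+1$.
\end{proof}

\begin{lemma}\label{lem:lln}
Let $d=d_{t+1}$, let $\theta_1,\dots,\theta_d\in\reals^q$ be
$\fS_t$-measurable, and let $\varphi:\reals\times\reals^q\to\reals$ be bounded
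and Borel. Then, almost surely, $\<(g^t)^2\>\to1$ and
\[
\frac1d\sum_{i=1}^d\big[\varphi(g_i^t,\theta_i)-\E_Z\,\varphi(Z,\theta_i)\big]\to0 .
\]
\end{lemma}

\begin{proof}
Condition on $\fS_t$ and put $m=|J_{t-1}|\le t$. Then $g^t=O\zeta$, where
$O\in\reals^{d\times(d-m)}$ satisfies $O^*O=\identity$ and $\zeta$ is standard
gaussian. In particular $\|g^t\|^2$ is chi-squared with $d-m$ degrees of
freedom. Its fourth central moment is at most $Cd^2$, so the first claim follows
from the Borel--Cantelli lemma.

For a set $S$ of $d-m$ rows, let $O_S$ be the corresponding square submatrix.
There are at most $d^t$ such sets, and $\sum_S(\det O_S)^2=1$ by the
Cauchy--Binet formula. Choose $S$ with $|\det O_S|\ge d^{-t/2}$. Since
$\|O_S^{-1}x\|\ge\|x\|$ for all $x$, the density of
$(g_i^t)_{i\in S}=O_S\zeta$ is at most $d^{t/2}$ times the standard gaussian
density. Assume $|\varphi|\le1$. By (F3), the terms with $i\in S$ have a sum
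larger than $\ve d$ in absolute value with probability at most
$2d^{t/2}e^{-\ve^2d/2}$, which is summable in $N$. The other terms contribute at
most $2t$ to the sum.
\end{proof}

\subsection{Proof of Lemma \ref{lem:weak}}\label{sec:pf-weak}

\subsubsection{Step 1: passing to the limit}

For each $t$, consider $\xi^{t+1}$ together with those of the vectors
$u^s,v^s,e^s$ ($s\le t$) and $g^s$ ($s<t$) that lie on the same side as $g^t$.
Call these the \emph{predecessors} of $g^t$, and let $\theta_i$ list their
$i$-th entries. Apply Lemma~\ref{lem:lln} with $\varphi(g,\theta)$ equal to the
cosine and the sine of $\alpha g+\beta^*\theta$, for all rational
$\alpha,\beta$. Step~3 makes one more application of the lemma for each $t$.
With probability one these countably many limits all hold. Fix such an outcome.
The rest of the proof is deterministic.

The $\lambda_t$ are bounded, so \eqref{eq:decomp} and the Lipschitz property
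show inductively that all our vectors have norm at most $C\sqrt n$. By (F1),
every subsequence has a further subsequence along which each $c_{t,s}$ has a
limit $\bc_{t,s}$, and the vectors on each side converge jointly in the sense of
$\Rightarrow$. It suffices to prove the lemma along such a subsequence.

Denote the limits of $u^t,e^t,g^t,\xi^t$ by $U_t,E_t,G_t,\Xi_t$. By our choice
of test functions, the limiting characteristic functions factorize:
\begin{equation}\label{eq:indep}
\text{$G_t\sim\normal(0,1)$, independently of the joint limit of the
predecessors of $g^t$.}
\end{equation}
In particular, $\Xi_{t+1}$ and the $G_s$ with $s\in J_t$ are mutually
independent.

\subsubsection{Step 2: the induction}

We prove, for $1\le t\le T+1$, the property
\[
\cH_t:\qquad \sum_{s\in J_{t-1}}\bc_{t-1,s}^{\,2}=\gamma_t^2
\qquad\text{and}\qquad \<r^t,r^t\>_n\to0 .
\]
By \eqref{eq:decomp}, $\cH_t$ implies
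$U_t=\sum_{s\in J_{t-1}}\bc_{t-1,s}G_s$, so that $(U_t,\Xi_t)$ has the law of
$(\gamma_tZ,\Xi_t)$. It also implies that $u^t$ is $2$-UI, because each $g^s$ is
$2$-UI by Lemma~\ref{lem:lln} and (F1). So $\cH_t$ gives the lemma at time $t$.

Property $\cH_1$ holds because $c_{0,0}^2=\<v^0,v^0\>_n$ and $r^1=0$. Assume
$\cH_t$, with $t\le T$. By (F1) and (F2),
\begin{align*}
\sum_{s\in J_t}c_{t,s}^2=\<v^t,v^t\>_n&\to\rho_t\,\E\{f_t(U_t,\Xi_t)^2\}
=\gamma_{t+1}^2,\\
\<v^t,g^s\>_n&\to\rho_t\,\E\{G_sf_t(U_t,\Xi_t)\}
=\bc_{t-1,s}\,\rho_t\,\E\{f_t'(U_t,\Xi_t)\}\qquad(s\in J_{t-1}).
\end{align*}
The first line is half of $\cH_{t+1}$. The other half says that the brackets in
\eqref{eq:decomp} tend to zero. If $\gamma_t=0$, this follows from the second
line, since every $\bc_{t-1,s}$ vanishes. If $\gamma_t>0$, it follows from the
second line and
\begin{equation}\label{eq:onsager}
\<f_t'(u^t,\xi^t)\>\to\E\{f_t'(U_t,\Xi_t)\}.
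\end{equation}
Under (H1), the limit \eqref{eq:onsager} is an instance of (F1), and the proof
is complete.

\subsubsection{Step 3: arbitrary Lipschitz functions}

It remains to prove \eqref{eq:onsager} under (H2), given $\cH_t$ and
$\gamma_t>0$. Write $u^t=\mu+c\,g^{t-1}$ with $c=c_{t-1,t-1}$. In the limit this
reads $U_t=M+\bc\,G_{t-1}$, where $M=\sum_{s\in J_{t-3}}\bc_{t-1,s}G_s$.

We first show that $\bc\ne0$. For $t=1,2$ we have $\bc^{\,2}=\gamma_t^2>0$. For
later times we carry the claim along the induction. Suppose that $\bc\neq0$ at
some time $t\ge2$, but that $\bc_{t,t}=0$. The expansion of $v^t$ then gives
\[
f_t(M+\bc\,G_{t-1},\Xi_t)=\sum_{s\in J_{t-2}}\bc_{t,s}E_s
\qquad\text{almost surely.}
\]
By \eqref{eq:indep}, $G_{t-1}$ is independent of the triple formed by $M$,
$\Xi_t$ and the right-hand side. Conditioning on this triple shows that the
continuous function $f_t(\,\cdot\,,\Xi_t)$ is almost surely constant, contrary
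to (H2).

By Lemma~\ref{lem:cond}, $\mu$ and $c$ are $\fS_{t-1}$-measurable. So
Lemma~\ref{lem:lln}, applied to $g^{t-1}$ with $\theta_i=(\mu_i,c,\xi_i^t)$,
gives
\[
\<f_t'(u^t,\xi^t)\>-\<H(\mu,c,\xi^t)\>\to0,\qquad
H(m,c,x)\equiv\E\{f_t'(m+cZ,x)\}.
\]
The function $H$ is bounded. It is continuous on $\{c\ne0\}$, where by (F2) it
equals $c^{-1}\E\{Zf_t(m+cZ,x)\}$. By (F1) and \eqref{eq:indep},
\[
\<H(\mu,c,\xi^t)\>\to\E\{H(M,\bc,\Xi_t)\}=\E\{f_t'(U_t,\Xi_t)\}.
\]
This proves \eqref{eq:onsager}. \qed

\subsection{Proof of Lemma \ref{lem:tails}}\label{sec:pf-tails}

We split $u^t$ into a fluctuation, controlled by concentration, and a mean,
controlled by symmetry. Let $D=(x_0,v^0,w)$ denote the data. Fix $K$ such that
$\|D\|\le K\sqrt n$, $|\lambda_s|\le K$ and $2+\sqrt{N/n}\le K$. For
$\|B\|_\op\le K$ and $\ell\in[-K,K]^T$, let $u^t(B,\ell,D)$ be the result of
running \eqref{eq:general} with $B$ in place of $A$ and the constants $\ell_s$
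in place of $\lambda_s$. On this range of $(B,\ell,D)$, induction on $t$ and the
triangle inequality give $\|u^t(B,\ell,D)\|\le C\sqrt n$ and
\begin{equation}\label{eq:lip}
\|u^t(B,\ell,D)-u^t(B',\ell',D')\|
\le C\big(\sqrt n\,\|B-B'\|_F+\sqrt n\,\|\ell-\ell'\|+\|D-D'\|\big).
\end{equation}
Let $\bar A$ be the point of the convex set $\{\|B\|_\op\le K\}$ nearest to $A$
in the Frobenius norm. The map $A\mapsto\bar A$ is $1$-Lipschitz and commutes
with permutations of rows and of columns. By (F4), almost surely $\bar A=A$ for
all large $N$. Put $u(\ell)=u^t(\bar A,\ell,D)$ and $m(\ell)=\E\,u(\ell)$.

\emph{The fluctuation.} Fix $p>k$. By \eqref{eq:lip}, each entry of $u(\ell)$ is
a $C$-Lipschitz function of the standard gaussian array $\sqrt nA$. Hence
$\E|u_i(\ell)-m_i(\ell)|^p\le C$ by (F4), and so
$\E\|u(\ell)-m(\ell)\|_p\le Cn^{1/p}$. Since $\|\cdot\|_p\le\|\cdot\|$, the
quantity $\|u(\ell)-m(\ell)\|_p$ is itself a $C$-Lipschitz function of
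$\sqrt nA$. By (F4) again,
\[
\prob\big\{\|u(\ell)-m(\ell)\|_p>(C+1)n^{1/p}\big\}\le2\exp(-n^{2/p}/C).
\]
This remains summable in $N$ after a union bound over a grid of mesh $n^{-1/2}$
in $[-K,K]^T$. Let $\hat\ell$ be a grid point nearest to
$(\lambda_1,\dots,\lambda_T)$. When $\bar A=A$, \eqref{eq:lip} gives
$\|u^t-u(\hat\ell)\|\le C$. So, almost surely, $\<|u^t-m(\hat\ell)|^p\>$ is
bounded, and $u^t-m(\hat\ell)$ is $k$-UI.

\emph{The mean.} Let $D_i=(x_{0,i},v_i^0)$ for $t$ even and $D_i=w_i$ for $t$
odd. Let $D'$ be $D$ with $D_i$ and $D_j$ exchanged. If we also exchange columns
$i$ and $j$ of $A$ (rows, for $t$ odd), then entries $i$ and $j$ of $u^t$ are
exchanged, while the law of $A$ is unchanged. Hence
$m_j(\ell)=\E\,u_i^t(\bar A,\ell,D')$, and \eqref{eq:lip} gives
\[
|m_i(\ell)|\le|m_j(\ell)|+C\|D_i-D_j\| .
\]
Average over $j$, using $\|m(\ell)\|,\|D\|\le C\sqrt n$. We get
$|m_i(\ell)|\le C(1+\|D_i\|)$ for all $i$ and $\ell$. Thus $m(\hat\ell)$ is
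$k$-UI, and therefore so is $u^t$. \qed

\appendix
\section{The noiseless point mass: a counterexample}\label{app:counter}

This appendix is not used above. It shows that the proviso in
Theorem~\ref{thm:main} cannot be deleted. Take $n=N$, $w=0$ and $x_0=\ve\one$
with $\ve=\ve_N\to0$, so that $X_0=0$ and all moments converge. We construct
$1$-Lipschitz functions $\eta_0,\eta_1$ such that, with $\eta_2(x)=x$, almost
surely $\liminf_N\<x^3\>\ge1/2$. Equation \eqref{eq:main} would give the limit
$0$. The idea is to let the first Onsager coefficient steer every input of
$\eta_1$ into a set of small Lebesgue measure. The parameters $R,L,\ve,M,\theta$
below depend on $N$ and are chosen in this order.

\emph{Steering.} Let $b=A^*A\one$. Each $b_i$, and each $b_i^2-b_j^2$ with
$i\ne j$, is a non-constant polynomial in gaussian variables and so has a
density. Choose $R$ and $L$ so that, with probability at least $1-2^{-N}$, the
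numbers $\log|b_i|$ lie in distinct cells of the partition of $[-R,R]$ into $L$
equal intervals. Number the cells $j=L+1,\dots,2L$. Choose $\ve\le e^{-R}/N$ so
that the set $I_N=\{x:\ve e^{-R}\le|x|\le\ve e^R\}$ lies strictly closer to $0$
than $I_{N-1}$.

Let $M\ge2$ be an integer. For $x$ in cell $j$, let $\phi(x)$ be the multiple of
$M^{-j-1}$ in $[0,M^{-j})$ for which
$x+\phi(x)\in M^{-j}{\mathbb Z}+[0,M^{-j-1})$. On the above event put
$S=\sum_i\phi(\log|b_i|)$, and suppose that $\log|b_i|$ lies in cell $j$. The
terms of $S$ from cells before $j$ belong to $M^{-j}{\mathbb Z}$. Those from
cells after $j$ sum to at most $2M^{-j-1}$. Also $0\le S\le2M^{-L-1}$, so
$|\log(1+S)-S|\le S^2/2\le M^{-j-1}$. Hence every $(1+S)b_i$ lies in the
deterministic compact set
\[
K_N=\Big\{x\neq0:\ \big|\log|x|\big|\le R+1,\ \
{\rm dist}\big(\log|x|,M^{-j}{\mathbb Z}\big)\le4M^{-j-1}
\text{ for some }L<j\le2L\Big\}.
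\]
The measure of $K_N$ tends to $0$ as $M\to\infty$, and so does
$\kappa\equiv2N/(\ve M^{L+1})$. Take $M$ so large that $\kappa\le1$, that
$(1+\ve)K_N-1$ has measure less than $2^{-N}/16$, and that any fixed subset of
$I_N$ of relative measure at most $\kappa$ contains some $\ve b_i$ with
probability at most $2^{-N}$. Then take $\theta\le1/N$ such that the open
$\theta$-neighborhood $B_N$ of $(1+\ve)K_N-1$ still has measure less than
$2^{-N}/16$.

\emph{The non-linearities.} On $I_N$, the step function
$h(x)=N(1+\ve)\ve^{-1}\phi(\log|x/\ve|)$ takes values in $[0,\kappa]$. Cut $I_N$
into finitely many intervals of length at most $\theta/(9\sqrt N)$ on which $h$
is constant. On each of them let $\eta_0$ start at $-1$, rise with slope $h$,
and return to $-1$ with slope $-1$. The descending parts have relative measure
at most $\kappa$. Outside $\bigcup_NI_N$ put $\eta_0=-1$. Let $\eta_1(x)$ be the
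measure of $(-\infty,x]\cap\bigcup_NB_N$. Then $0\le\eta_1\le1/16$, and
$\eta_1'=1$ on every $B_N$.

\emph{The iteration.} By the Borel--Cantelli lemma, almost surely for all large
$N$ the cells are distinct, $\eta_0'(\ve b_i)=h(\ve b_i)$ for all $i$, and
$\|A\|_\op\le3$. In particular $\|\identity-A^*A\|_\op\le8$. We have
$x^1=\eta_0(\ve b)=-\one+\zeta$ with $\|\zeta\|\le\theta/9$, and the first
Onsager coefficient is $(1+\ve)S/\ve$. Therefore
\[
z^1=(1+\ve)(1+S)A\one-A\zeta,\qquad
A^*z^1+x^1=(1+\ve)(1+S)\,b-\one+(\identity-A^*A)\zeta .
\]
Every entry of the last vector lies in $B_N$, so the second Onsager coefficient
equals $1$. Thus $z^2=y-Ax^2+z^1$ and
\[
x^3=\big[\ve+(1+\ve)(1+S)\big]\,b-A^*A\zeta+(\identity-A^*A)x^2 .
\]
Here $\<b\>=\|A\one\|^2/N\to1$ and $\<A^*A\zeta\>\to0$, while
$|\<(\identity-A^*A)x^2\>|\le8/16$. This gives $\liminf_N\<x^3\>\ge1/2$. \qed

\end{document}
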